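\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\lp}{\textsc{lp}}
\newcommand{\smin}{\sigma_{\min}}

\begin{document}

\title{Convergence of Mehrotra's predictor-corrector method without safeguards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether Mehrotra's predictor-corrector method for linear programming converges when it has no safeguards and simply steps a fixed fraction of the way to the boundary. We show that the answer depends on whether the primal and dual variables share a stepsize. If they do, the method converges from every strictly feasible point, for every fraction and without nondegeneracy assumptions. If the centring parameter is also kept above a positive constant, the iterates never leave a wide neighbourhood of the central path whose size is independent of the problem data. This gives a linear rate and identifies the optimal active set, and through a self-dual embedding it applies to every linear program. The proofs treat each step as a perturbation of a boundary point. With separate stepsizes, we find that the method can fail: for each rational fraction in $[0.99,1)$ we construct a strictly feasible problem on which it cycles with period two. Our iteration bound is exponential in the dimension, and we do not settle polynomiality.
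\end{abstract}

\section{Introduction}

Mehrotra's predictor-corrector method \cite{mehrotra} adds a second-order term to the primal-dual Newton direction and chooses its centring parameter adaptively. It has been the basis of most interior point software for Linear Programming (\lp) since the early 1990s \cite{lms,wright}. In its textbook form, each iteration moves a fixed fraction of the way to the boundary, typically $0.99$ or more, and accepts the new point without any test. This makes the method hard to analyse. Convergence proofs for interior point methods use a neighbourhood or a potential function to stop the products $x_is_i$ from becoming small relative to their mean. A step of the above kind can shrink a product by a large factor, and nothing obvious prevents this from happening at every iteration. The lack of a convergence theory is recorded in \cite[Chapter 10]{wright} and \cite[Section 14.2]{nw}. To our knowledge the question has remained open, even for the earlier method without a corrector \cite{mms}.

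The usual response has been to modify the method. Kojima, Megiddo and Mizuno \cite{kmm} design stepsize rules that permit long steps and guarantee convergence. Zhang and Zhang \cite{zz} prove polynomial bounds for variants that are confined to a neighbourhood of the central path, and Salahi, Peng and Terlaky \cite{spt} do so after adding a further safeguard. Local convergence is studied in \cite{tzsw}. On the negative side, the closest work is that of Cartis \cite{cartis}, who proves that a related method can fail whatever the stepsize. Her corrector is computed from the centred Newton direction, whereas Mehrotra's is computed from the affine scaling direction. Nocedal and Wright \cite{nw} mention that there are divergent examples for Mehrotra's method, without giving one.

Here we analyse the unmodified iteration. Parts of our argument resemble \emph{controlled perturbations}, which originate in \cite{cg} and were developed for active-set prediction by Cartis and Yan \cite{cy}. They shift the bounds $x\ge0$, $s\ge0$ by an amount chosen so that a boundary point becomes a well-centred point of the perturbed problem. They then distinguish small components from large ones by a cut-off, which they justify with an error bound. In our setting, stopping short of the boundary amounts to perturbing a boundary point by a multiple of the current iterate. The Newton equations control this perturbation, so that it lifts every product to a level proportional to the centring applied in the step. A cut-off near that level then separates two cases. A group of small products can decrease in total only if some product outside the group is below the cut-off, and in that case the perturbation bounds the group in terms of a larger one. The resulting chain of bounds ends at the duality gap.

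Steps that go a fixed fraction of the way to the boundary have been studied more closely for affine scaling methods, where the outcome depends on the fraction. Primal affine scaling converges for fractions up to $2/3$ \cite{tm} and can fail for $0.999$ \cite{masc}, and Bruin et al.\ \cite{bruin} report chaotic behaviour of a primal-dual variant with long steps. No such threshold appears in our convergence results.

After stating the method (Section 2), we describe its step as a perturbation (Section 3). With a common primal-dual stepsize and any positive lower bound on the centring parameter, we show that the iterates stay in a fixed neighbourhood of the central path and converge linearly (Section 4.1). We then remove the lower bound and prove convergence for Mehrotra's own cubic rule (Section 4.2). Finally, we show that the method can cycle with separate stepsizes, so the common stepsize is essential (Section 5). All results concern exact arithmetic and strictly feasible starting points. Problems without a known feasible point are treated by self-dual embedding.

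\section{Mehrotra's method for linear programming}

Consider the primal-dual pair
\begin{equation}\tag{PD}\label{PD}
\min\{c^Tx : Ax=b,\ x\ge0\},\qquad \max\{b^Ty : A^Ty+s=c,\ s\ge0\},
\end{equation}
with $x,s\in\Real^n$ and $n\ge2$. Let $\F$ be the set of pairs $(x,s)$ that satisfy the equality constraints for some $y$. Our convergence proofs use only the following property:
\begin{equation}\label{orth}
\F \text{ is affine of dimension } n,\quad\text{and}\quad (x-x')^T(s-s')=0 \ \text{ for all } (x,s),(x',s')\in\F .
\end{equation}
A point of $\F$ is \emph{strictly feasible} if it is positive, and a \emph{solution} if it is nonnegative and $x^Ts=0$. Products and quotients of vectors are componentwise, and $e$ is the vector of ones. We write
\[
w=xs,\qquad \mu=e^Tw/n,\qquad w(\Sm)=\textstyle\sum_{i\in\Sm}w_i .
\]

\paragraph{The self-dual embedding.}
Property \eqref{orth} also holds for $\F=\{(x,Mx+d) : x\in\Real^n\}$ when $M$ is skew-symmetric. Every \lp{} can be embedded in a problem of this form for which $(e,e)$ is strictly feasible. The embedding has a strictly complementary solution, and any such solution yields either an optimal pair for the \lp{} or a certificate of primal or dual infeasibility \cite{ytm,rtv}.

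\paragraph{Directions.}
A \emph{direction} is a pair $(\Delta x,\Delta s)$ parallel to $\F$, so that $\Delta x^T\Delta s=0$. If $(x,s)>0$ and a direction satisfies $s\Delta x+x\Delta s=g$, then
\begin{equation}\label{dir}
\sum_i w_i\left[\Big(\frac{\Delta x_i}{x_i}\Big)^2+\Big(\frac{\Delta s_i}{s_i}\Big)^2\right]=\sum_i\frac{g_i^2}{w_i}
\qquad\text{and}\qquad \Delta x_i\Delta s_i\le\frac{g_i^2}{4w_i}.
\end{equation}
The first relation and a dimension count show that each $g$ determines exactly one direction.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1: Mehrotra's method with a common stepsize.}\\[0.5ex]
\textbf{Given} $\tau\in(0,1)$, $\smin\in[0,\frac12]$ and a strictly feasible $(x^0,s^0)$, repeat the following at each iterate $(x,s)=(x^k,s^k)$:
\begin{itemize}\itemsep1pt
\item[] \textbf{predict}: find the direction with $s\Delta x^a+x\Delta s^a=-w$, and the largest $\alpha^a\le1$ such that $(x,s)+\alpha^a(\Delta x^a,\Delta s^a)\ge0$;
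\item[] \textbf{centre}: with $\mu^a$ the mean product at that point, set $\sigma=\max\{\smin,(\mu^a/\mu)^3\}$;
\item[] \textbf{correct}: with $h=\Delta x^a\Delta s^a$, find the direction with
\[ s\Delta x+x\Delta s=g:=\sigma\mu e-w-h; \]
\item[] \textbf{move}: with $\alpha_{\max}=\sup\{t : (x,s)+t(\Delta x,\Delta s)\ge0\}$ and $\alpha=\min\{1,\tau\alpha_{\max}\}$, set $(x^{k+1},s^{k+1})=(x,s)+\alpha(\Delta x,\Delta s)$.
\end{itemize}
\end{minipage}}
\end{center}

Mehrotra's centring rule is the case $\smin=0$. Note that $\mu^a=(1-\alpha^a)\mu$. A common stepsize is usual in codes that work with a self-dual embedding; see for example \cite{cvxopt}.

\paragraph{Algorithm with separate stepsizes.}
For \eqref{PD}, both ratio tests can instead be carried out separately for $x$ and for $s$, each vector moving by its own stepsize. We call this \textbf{Algorithm 2}. With $\smin=0$ and $\tau=0.99$ it is the textbook method \cite[Chapter 10]{wright}, started at a feasible point.

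\medskip
Until Section 5 we consider Algorithm 1. We mark quantities at the next iterate by $+$, and we let
\[
\nu=\alpha\sigma\mu,\qquad \beta=\alpha(1-\sigma),\qquad \delta=\min\{1-\tau,\tfrac12\}.
\]
Thus $\nu$ measures the centring in a step, $\beta$ measures its progress, and $\alpha=\nu/\mu+\beta$. The estimates in the first lemma are standard.

\begin{lemma}\label{basic}
Let \eqref{orth} hold. Then at every iteration:
\begin{enumerate}\itemsep1pt
\item[(i)] $\sigma\mu-\frac54w_i\le g_i$, $|g_i|\le2n\mu$ and $|h_i|\le n\mu/4$ for all $i$;
\item[(ii)] $\mu^+=(1-\beta)\mu\le\mu$, and the sequence of iterates is bounded;
\item[(iii)] if $\alpha^a\ge\frac12$, then $|\Delta x^a|\le2x$, $|\Delta s^a|\le2s$ and $|h|\le2w$;
\item[(iv)] if $w\ge\gamma\mu e$ for some $\gamma>0$, then $\beta\ge\tau\gamma^{3/2}/(4n^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $e^Th=0$, and $h\le w/4$ by \eqref{dir}. These give (i) and the formula for $\mu^+$. By \eqref{orth}, $x^Ts^0+s^Tx^0=n\mu+n\mu^0\le2n\mu^0$, which bounds the iterates. For (iii), the ratios $\Delta x_i^a/x_i$ and $\Delta s^a_i/s_i$ are at least $-2$ and sum to $-1$, so they lie in $[-2,1]$ and their product lies in $[-2,\frac14]$. For (iv), \eqref{dir} and (i) bound the relative changes along the two directions by $\sqrt{n/\gamma}$ and $2n^{3/2}/\gamma$, respectively. Hence $\alpha^a\ge\sqrt{\gamma/n}$ and $\alpha\ge\tau\gamma/(2n^{3/2})$. Finally, $1-\sigma\ge\min\{\frac12,\alpha^a\}\ge\frac12\sqrt{\gamma/n}$.
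\end{proof}

\section{The step as a perturbation}

The stepsize rule ensures that $(x^+,s^+)\ge\delta(x,s)$. We may therefore write
\[
x^+=\tilde x+\lambda,\qquad s^+=\tilde s+\phi,\qquad\text{where}\quad(\lambda,\phi)=\delta(x,s)\quad\text{and}\quad(\tilde x,\tilde s)\ge0 .
\]
If $\tau\ge\frac12$ and $\alpha<1$, then $(\tilde x,\tilde s)$ lies on the boundary of the orthant, and $w^+$ is its vector of perturbed products. In \cite[Section 3.1]{cy}, a boundary point is brought near the perturbed central path by choosing the perturbation so as to control the cross terms in such products. Here the Newton equations control the cross terms for us.

\begin{lemma}[Size of the perturbed products]\label{pert}
At every iteration, $w^+\ge\frac{\delta}{4}(w+\nu e)$.
\end{lemma}

\begin{proof}
Since $\tilde x\tilde s\ge0$ and $sx^++xs^+=2w+\alpha g$, we have
\[
w^+=(\tilde x+\lambda)(\tilde s+\phi)\ge\phi\tilde x+\lambda\tilde s+\lambda\phi=\delta\big((2-\delta)w+\alpha g\big).
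\]
By Lemma \ref{basic}(i), $\alpha g\ge\nu e-\frac54w$. As $\delta\le\frac12$, the right-hand side is at least $\delta(w/4+\nu e)$.
\end{proof}

Lemma \ref{pert} alone would allow the products to decrease geometrically. The next bound, on their sum over a set, depends on the second-order terms only through the indices outside the set.

\begin{lemma}\label{sum}
Let $\Sm$ be a nonempty proper subset of $\{1,\dots,n\}$. Then
\[
w^+(\Sm)\ge\left(1-\tfrac54\alpha\right)w(\Sm)+\nu-\frac{\alpha^2n^3\mu^2}{\min_{j\notin\Sm}w_j}.
\]
\end{lemma}

\begin{proof}
We have $w^+=w+\alpha g+\alpha^2\Delta x\Delta s$. From orthogonality and \eqref{dir},
\[
\sum_{i\in\Sm}\Delta x_i\Delta s_i=-\sum_{j\notin\Sm}\Delta x_j\Delta s_j\ge-\sum_{j\notin\Sm}\frac{g_j^2}{4w_j}.
\]
Now apply the two bounds on $g$ in Lemma \ref{basic}(i).
\end{proof}

\section{Using perturbations to prove convergence}

\subsection{A neighbourhood that the iterates never leave}

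We first assume that the centring parameter has a positive lower bound, however small. The algorithm then respects a neighbourhood of the central path, although it never tests for one.

\begin{theorem}\label{thm-floor}
Let \eqref{orth} hold, let $\smin>0$, and define
\[
\omega=\frac{\delta\smin^2}{8n^3}\qquad\text{and}\qquad\gamma=\omega^{n-1}\min_i\frac{w^0_i}{\mu^0}.
\]
Then the iterates of Algorithm 1 satisfy, for all $k\ge0$,
\[
w^k\ge\gamma\mu^ke\qquad\text{and}\qquad\mu^{k+1}\le\left(1-\frac{\tau\gamma^{3/2}}{4n^2}\right)\mu^k .
\]
\end{theorem}

\begin{proof}
Let $M_l$ be the sum of the $l$ smallest components of $w/\mu$. We claim that
\begin{equation}\label{chain}
M_l^+\ge\min\{M_l,\ \omega M_{l+1}\},\qquad l=1,\dots,n-1 .
\end{equation}
Measure all products in units of $\mu$, so that $\mu=1$, $\mu^+\le1$ and $\nu\ge\alpha\smin$. It suffices to show that $w^+(\Sm)$ is at least the right-hand side of \eqref{chain} whenever $|\Sm|=l$. There are three cases.

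Suppose first that $w(\Sm)>\frac25\smin$. Then Lemma \ref{pert} gives $w^+(\Sm)\ge\delta\smin/10\ge\omega n\ge\omega M_{l+1}$.

Suppose next that some $j\notin\Sm$ has $w_j$ at most the cut-off value $2n^3\alpha/\smin$. Then $w_j\le2n^3\nu/\smin^2$, and Lemma \ref{pert} gives
\[
M_{l+1}\le w(\Sm)+w_j\le\frac{2n^3}{\smin^2}\big(w(\Sm)+\nu\big)\le\frac{w^+(\Sm)}{\omega}.
\]

In the remaining case, both $\frac54\alpha w(\Sm)$ and the last term in Lemma \ref{sum} are at most $\alpha\smin/2\le\nu/2$. Hence $w^+(\Sm)\ge w(\Sm)\ge M_l$. This proves \eqref{chain}.

Since $M_n=n$ at every iterate, \eqref{chain} shows that $\min_{1\le l\le n}\omega^{l-1}M_l$ never decreases. This quantity is at least $\gamma$ at the starting point and is always at most $M_1$. Thus $w^k\ge\gamma\mu^ke$, and the rate follows from Lemma \ref{basic}(ii) and (iv).
\end{proof}

The familiar argument for wide neighbourhoods \cite{gy}, \cite[Lemma 5.13]{wright} now predicts the optimal active set.

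\begin{corollary}\label{cor}
In the conditions of Theorem \ref{thm-floor}, let $(x^*,s^*)$ be a solution with $\epsilon:=\min_i(x_i^*+s_i^*)>0$. Then every limit point of the iterates is a strictly complementary solution, and
\[
\{i : x_i^k<s_i^k\}=\{i : x_i^*=0\}\qquad\text{whenever}\quad\mu^k<\gamma\epsilon^2/n^2 .
\]
\end{corollary}

\begin{proof}
By \eqref{orth}, $x^Ts^*+s^Tx^*=n\mu$. If $x_i^*>0$, then $s_i\le n\mu/\epsilon$, and so $x_i\ge\gamma\mu/s_i\ge\gamma\epsilon/n$. If $s_i^*>0$, the same bounds hold with $x_i$ and $s_i$ exchanged. Both claims follow, as $\mu^k\to0$.
\end{proof}

\paragraph{Remarks on Theorem \ref{thm-floor}.}\mbox{}

$\bullet$ On the self-dual embedding, $w^0=e$. For fixed $\tau$ and $\smin$, the method therefore reaches $\mu\le\varepsilon$ within $n^{O(n)}\log(1/\varepsilon)$ iterations, whatever the data. By Corollary \ref{cor}, each limit point solves the original \lp{} or certifies infeasibility.

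$\bullet$ The proof of \eqref{chain} uses only the bounds on $g$ in Lemma \ref{basic}(i), together with $\smin\le\sigma\le1$ and $\mu^+\le\mu$. Hence the method without a corrector, in which $h=0$ and $\sigma\in(0,1)$ is fixed, also converges linearly with a common stepsize and any fraction $\tau$.

\subsection{Convergence with Mehrotra's centring rule}

When $\smin=0$, a long predictor step switches the centring off, and the corrector may then decrease the small products without compensation. We show that this cannot stall the method.

\begin{theorem}\label{thm-main}
Let \eqref{orth} hold, and let $\tau\in(0,1)$ and $\smin\in[0,\frac12]$. From any strictly feasible starting point, Algorithm 1 generates a bounded sequence with $\mu^k\to0$. In particular, every limit point is a solution.
\end{theorem}

We argue by contradiction, and so \emph{in the next three lemmas we assume that $\mu^k\downarrow\mu_\infty>0$}. The letter $C$ denotes constants that do not depend on $k$. The first lemma shows that such a sequence accumulates at a boundary point from which the predictor leads exactly to a solution.

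\begin{lemma}\label{limit}
We have $\sum_k\beta_k<\infty$ and $\alpha_k\to0$. Moreover, there are a partition of $\{1,\dots,n\}$ into nonempty sets $\Sm$ and $\La$, a cut-off $c_0>0$, and points $(x^\circ,s^\circ),(x^*,s^*)\in\F$ such that:
\begin{enumerate}\itemsep1pt
\item[(i)] if $m_k:=w^k(\Sm)\le c_0$, then $w_j^k\ge c_0$ for all $j\in\La$;
\item[(ii)] $(x^\circ,s^\circ)$ is a limit point of the iterates, and $w^\circ:=x^\circ s^\circ$ vanishes exactly on $\Sm$;
\item[(iii)] $0\le(x^*,s^*)\le(x^\circ,s^\circ)$, $\ x^*s^*=0$ and $s^\circ x^*+x^\circ s^*=w^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{basic}(ii) gives $\sum_k\beta_k<\infty$, and then Lemma \ref{basic}(iv) gives $\min_iw_i^k\to0$. By Lemma \ref{pert}, $\nu_k\to0$, and so $\alpha_k=\nu_k/\mu^k+\beta_k\to0$.

Let $\Sm$ be a maximal set with $\liminf_kw^k(\Sm)=0$. It is nonempty because $\min_iw^k_i\to0$, and its complement $\La$ is nonempty because $\mu_\infty>0$. By maximality, there is $c_0>0$ such that $m_k+w_j^k\ge2c_0$ for all $k$ and all $j\in\La$. This gives (i).

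Suppose that $\liminf_k(m_k+\sigma_k)>0$. Then there is $c'\in(0,c_0]$ such that, for large $k$, $m_k\le c'$ implies $\sigma_k\mu^k-\frac54m_k\ge c'$. For such $k$, Lemma \ref{sum} and (i) give
\[
m_{k+1}\ge m_k+\alpha_k(c'-C\alpha_k).
\]
If instead $m_k>c'$, then $m_{k+1}\ge\delta c'/4$ by Lemma \ref{pert}. Hence $m_{k+1}\ge\min\{m_k,\delta c'/4\}$ for all large $k$, contradicting $\liminf_k m_k=0$.

There is therefore a subsequence along which $m_k\to0$ and $\sigma_k\to0$, and so $\alpha_k^a\to1$. We may assume that the iterates converge along it to a point $(x^\circ,s^\circ)$, which satisfies (ii). The full predictor step $(\hat x,\hat s)=(x+\Delta x^a,s+\Delta s^a)$ lies in $\F$ and satisfies
\begin{equation}\label{hat}
s\hat x+x\hat s=w,\qquad\hat x\hat s=h,\qquad(1-1/\alpha^a)(x,s)\le(\hat x,\hat s)\le(x,s)/\alpha^a .
\end{equation}
Here the lower bound is the ratio test, and the upper bound follows from it and the first equation. Let $(x^*,s^*)$ be a limit point of $(\hat x,\hat s)$ along the subsequence. Then (iii) follows from \eqref{hat} and $e^Th=0$.
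\end{proof}

We measure the distance from the $k$th iterate to the ray through $w^\circ$ by $m_k$ and
\[
F_k=\sum_{j\in\La}\left|w_j^k-\theta_kw_j^\circ\right|,\qquad\text{where}\quad\theta_k=\mu^k/\mu_\infty\ge1 .
\]
Note that $F_k\le2n\mu^0$. The next lemma says that near this ray, a long predictor step produces only a small second-order term on $\La$.

\begin{lemma}[An error bound]\label{eb}
If $m\le c_0$ and $\alpha^a\ge\frac12$, then $\sum_{j\in\La}|h_j|\le C\sqrt{m+F^2}$.
\end{lemma}

The proof is in Appendix \ref{app-eb}. The error bound leads to the following estimates for one step, which are proved in Appendix \ref{app-step}.

\begin{lemma}\label{step}
At each iteration with $m\le c_0$, there is a number $G\ge0$ such that
\begin{align}
m^+&\ge m+\nu+G/2-C\alpha\left(\nu+m+\alpha F^2\right),\label{mplus}\\
(F^+)^2&\ge F^2-C\left(\nu+G+\alpha(m+F^2)\right).\label{Fplus}
\end{align}
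\end{lemma}

Thus the terms $\nu$ and $G$, which may decrease $F$, necessarily increase $m$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that $\mu_\infty>0$. Let $V_k=m_k+\kappa F_k^2$, where $\kappa\in(0,1]$ is a small constant. For large $k$ we have $\alpha_k\le\kappa$. If also $m_k\le c_0$, then adding $\kappa$ times \eqref{Fplus} to \eqref{mplus} gives
\[
V^+\ge V+(1-C_1\kappa)\nu+\left(\tfrac12-C_1\kappa\right)G-C_1\alpha V,
\]
where $C_1$ depends on neither $k$ nor $\kappa$. As $F$ is bounded, we can choose $\kappa$ and $c_1\in(0,c_0]$ so that $C_1\kappa\le\frac12$ and so that $m\le c_1$ implies $C_1V\le\mu_\infty/2$. Since $\alpha=\nu/\mu+\beta$, we obtain
\[
V^+\ge V+\frac\nu2-\frac{C_1V}{\mu}\,\nu-C_1\beta V\ge(1-C_1\beta)V\qquad\text{if } m\le c_1 .
\]
If $m>c_1$, then $V^+\ge m^+\ge\delta c_1/4$ by Lemma \ref{pert}. Hence, for some $k_0$ and all $k\ge k_0$,
\[
V_k\ge\min\{V_{k_0},\,\delta c_1/4\}\prod_{l\ge k_0}(1-C_1\beta_l)>0,
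\]
where we use $V_{k_0}\ge m_{k_0}>0$ and $\sum_l\beta_l<\infty$. However, $\theta_k\to1$, and so $V_k\to0$ along the subsequence that converges to $(x^\circ,s^\circ)$. This contradiction shows that $\mu_\infty=0$. Boundedness is Lemma \ref{basic}(ii).
\end{proof}

\paragraph{Remarks on Theorem \ref{thm-main}.}\mbox{}

$\bullet$ The fraction $\tau$ may vary with $k$. The proof only needs it to stay away from $0$ and $1$ when $\mu_\infty>0$, which holds for rules such as $\tau_k=\max\{0.99,1-\mu^k\}$.

$\bullet$ For $\smin=0$ we obtain no rate, and we do not show that the limit points are strictly complementary. Our conclusion about recovering the original \lp{} from its embedding is therefore for $\smin>0$.

\section{Comparing common and separate stepsizes}

With separate stepsizes, the change in the duality gap is no longer $-\beta n\mu$, and Lemma \ref{sum} is not available. The conclusions of Section 4 then fail.

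\begin{theorem}\label{thm-cycle}
Let $\tau\in[0.99,1)$ be rational and let $\smin\in[0,\frac12]$. There is a problem \eqref{PD} with rational data and at most three equality constraints, and there are distinct strictly feasible points $(x,s)$ and $(x',s')$, such that Algorithm 2 maps each of these points to the other. In particular, the duality gap does not tend to zero.
\end{theorem}

\begin{proof}
We prescribe the two iterates and their directions first, and choose the problem last. Let $K=17/4$.

\emph{Types of indices.} Each index has a type $(p,q,u,v)$, with $p,q>0$. We set $x_i'=px_i$ and $s_i'=qs_i$. The intended predictors at the two points have components
\[
\big(ux_i,\,-(1+u)s_i\big)\qquad\text{and}\qquad\big(vx_i',\,-(1+v)s_i'\big),
\]
so they satisfy the predictor equations. We use only types with
\begin{equation}\label{type}
pq\,\big(K+v(1+v)\big)=K+u(1+u)\qquad\text{and}\qquad\psi:=K(p-1)+q-u(1+u)>0,
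\end{equation}
and we set $x_i=1$ and $s_i=T/\psi$, where $T>0$ is chosen below. Writing $h$ and $h'$ for the products of the predictor components, we have $h_i=-u(1+u)w_i$ and $h_i'=-v(1+v)pq\,w_i$. Substitution into \eqref{type} gives
\begin{equation}\label{newton}
Ks(x'-x)+x(s'-s)=Te-w-h,\qquad s'(x-x')+Kx'(s-s')=Te-w'-h' .
\end{equation}
The \emph{weight} $z$ of a type is the sum of $w_i$ over its indices, of which there are $z\psi/T$. Any positive rational weights can be realised by taking $1/T$ to be a suitable integer.

The types are listed in Table \ref{tab}, and all of them satisfy \eqref{type}. In each of rows 1--7, half of the weight is carried by the type shown and half by the type with $u$ and $v$ replaced by $-1-u$. This replacement does not change $u(1+u)$ or $\psi$.

\begin{table}[ht]
\centering
\caption{The types used in the proof of Theorem \ref{thm-cycle}. The weights in rows 1--6 are rounded values of the rational solution of \eqref{moments} when $z_7=0$.}\label{tab}
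\smallskip
\begin{tabular}{c|cccc|c|c}
row & $p$ & $q$ & $u$ & $v$ & $\psi$ & weight $z$\\\hline
I & $5/4$ & $5/4$ & $1$ & $-1/2$ & $5/16$ & $1$\\
II & $4/5$ & $4/5$ & $-1/2$ & $-2$ & $1/5$ & $25/16$\\\hline
1 & $100$ & $1/100$ & $19$ & $19$ & $40.76$ & $1.0934\times10^{-4}$\\
2 & $1/100$ & $100$ & $9$ & $9$ & $5.7925$ & $4.4950\times10^{-5}$\\
3 & $4/5$ & $5/4$ & $0$ & $0$ & $2/5$ & $1.162$\\
4 & $9/10$ & $10/9$ & $0$ & $0$ & $247/360$ & $4.658$\\
5 & $1$ & $1$ & $-1/2$ & $-1/2$ & $5/4$ & $6.620$\\
6 & $1$ & $1$ & $0$ & $0$ & $1$ & $2.087$\\
7 & $1-\tau$ & $1/(1-\tau)$ & $0$ & $0$ & $>95$ & $z_7$
\end{tabular}
\end{table}

\emph{Orthogonality.} We need $x'-x$ and the primal parts of the two predictors to be orthogonal to $s'-s$ and to the dual parts of the two predictors. The $3\times3$ matrix of these inner products is the sum, over all types, of
\[
z\,(p-1,\ u,\ pv)^T\,\big(q-1,\ -1-u,\ -q(1+v)\big).
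\]
In rows 1--7 we have $pq=1$ and $v=u$, and within each of these rows $u$ has mean $-1/2$. Rows I--II and rows 1--7 therefore contribute, respectively,
\[
\frac1{64}\begin{bmatrix}8&-22&-26\\26&-103&-80\\22&160&-103\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}-P-Q&-P/2&Q/2\\-Q/2&-H&-H_q\\P/2&-H_p&-H\end{bmatrix}.
\]
Here $P$, $Q$, $H$, $H_p$ and $H_q$ are the sums over rows 1--7 of $z(p-1)$, $z(q-1)$, $zu(1+u)$, $zpu(1+u)$ and $zqu(1+u)$. Let $Z$ be the total weight of all nine rows. We impose
\begin{equation}\label{moments}
\begin{gathered}
H_p-H=\tfrac{263}{64},\qquad H_q-H=\tfrac{23}{64},\qquad P=-\tfrac{11}{16},\qquad Q=\tfrac{13}{16},\\
H=-\tfrac{103}{64},\qquad Z=\tfrac{19500}{1141}.
\end{gathered}
\end{equation}
The first five equations make the two matrices cancel. Given $z_7$, the system \eqref{moments} is block triangular and nonsingular. Its first two equations determine $z_1$ and $z_2$, the next two determine $z_3$ and $z_4$, the fifth determines $z_5$, and the last determines $z_6$. For $z_7=0$ the solution is positive, as shown in Table \ref{tab}. We fix a rational $z_7>0$ small enough for it to remain positive.

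Let the rows of $A$ be a basis of the span of the three dual vectors, and let $b=Ax$ and $c=s$. Then both points are strictly feasible. Also, both predictors and the pairs
\begin{equation}\label{cycdirs}
\big(K(x'-x),\ s'-s\big)\qquad\text{and}\qquad\big(x-x',\ K(s-s')\big)
\end{equation}
are directions. By uniqueness, the intended predictors are the ones that the algorithm computes.

\emph{The centring parameter.} At both points, the smallest relative change along the predictor is $-20$ in the primal and $-20$ in the dual, attained in row 1. Both predictor stepsizes are thus $1/20$, and $\sigma=(19/20)^3$. Both points have duality gap $Z$, because rows I and II exchange their weights and $pq=1$ elsewhere. Summing over all nine rows gives $\sum z(p-1)=-\frac34$, $\sum z(q-1)=\frac34$ and $\sum zu(1+u)=0$. Hence
\[
nT=\sum z\psi=Z-\tfrac34(K-1)=Z-\tfrac{39}{16}=\tfrac{6859}{8000}\,Z=\sigma n\mu .
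\]
So $T=\sigma\mu$ at both points, and by \eqref{newton} the algorithm computes the directions \eqref{cycdirs}.

\emph{The stepsizes.} At $(x,s)$, the smallest value of $p$ is $1-\tau$. The primal step to the boundary is therefore $1/(K\tau)$, and the primal stepsize is $1/K$. The smallest value of $q$ is $1/100$, so the dual stepsize is $\min\{1,100\tau/99\}=1$. The new iterate is $(x',s')$. At $(x',s')$, the smallest values of $1/p$ and $1/q$ are $1/100$ and $1-\tau$. The primal and dual stepsizes are therefore $1$ and $1/K$, and the new iterate is $(x,s)$.
\end{proof}

\paragraph{Remarks on Theorem \ref{thm-cycle}.}\mbox{}

$\bullet$ The steps in the cycle are not short. At each iteration one objective improves by $3/4$ and the other deteriorates by $3/4$. On the same problem and from the same point, Algorithm 1 converges by Theorem \ref{thm-main}.

$\bullet$ The weights are realised by repeating columns, much as constraints are repeated in \cite{dnt}, and so $n$ is large. We make no claim about the stability of the cycle. The theorem also does not cover the starting point, adaptive step factor and safeguard of Mehrotra's original paper \cite{mehrotra}.

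\section{Conclusions and future work}

We have determined whether Mehrotra's method, without safeguards, converges from strictly feasible points of an \lp. With a common stepsize it always does. The perturbation implicit in stopping short of the boundary, together with the orthogonality of the directions, takes the place of an enforced neighbourhood. With separate stepsizes and a fraction of $0.99$ or more, the method can cycle.

Several questions remain. The neighbourhood in Theorem \ref{thm-floor} is exponentially wide, and we do not know whether Algorithm 1 is polynomial. It would be useful to obtain a rate and strict complementarity when $\smin=0$. Our proofs do not cover infeasible starting points used without an embedding, since the directions are then no longer orthogonal. Finally, the same iteration is used for second-order cone and semidefinite programs, where an analogue of \eqref{chain} would have to be proved for sums of eigenvalues.

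\appendix

\section{Proof of Lemma \ref{eb}}\label{app-eb}

Let $R=\sqrt{m+F^2}$, which is bounded. We first compare the iterate with a boundary point on the ray from $(x^*,s^*)$ through $(x^\circ,s^\circ)$. We then compare the full predictor step with $(x^*,s^*)$.

Define $(\bar x,\bar s)=\theta(x^\circ,s^\circ)+(1-\theta)(x^*,s^*)\in\F$ and $\bar w=\bar x\bar s$. Since $\theta\ge1$, Lemma \ref{limit}(iii) gives
\begin{equation}\label{bar}
(\bar x,\bar s)\ge(x^*,s^*)\ge0,\qquad\bar w=\theta w^\circ,\qquad\bar sx^*+\bar xs^*=\bar w .
\end{equation}
For $j\in\La$, both $w_j$ and $\bar w_j$ are at least $c_0$. All the points involved are bounded, so $x_j$, $s_j$, $\bar x_j$ and $\bar s_j$ lie between two positive constants. Summing the identity
\[
(x_i-\bar x_i)(s_i-\bar s_i)=\left(\sqrt{w_i}-\sqrt{\bar w_i}\right)^2-\left(\sqrt{x_i\bar s_i}-\sqrt{\bar x_is_i}\right)^2
\]
and using \eqref{orth}, we obtain
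\begin{equation}\label{h-id}
\sum_i\left(\sqrt{x_i\bar s_i}-\sqrt{\bar x_is_i}\right)^2=\sum_i\left(\sqrt{w_i}-\sqrt{\bar w_i}\right)^2\le m+F^2/c_0\le CR^2 .
\end{equation}
For $i\in\Sm$ we have $\bar w_i=0$, so the term on the left is $x_i\bar s_i+\bar x_is_i$. With \eqref{bar}, this gives
\begin{equation}\label{onS}
\sum_{i\in\Sm}(x_is_i^*+x_i^*s_i)\le CR^2 .
\end{equation}
For $j\in\La$, \eqref{h-id} shows that the quotient of $x_j/\bar x_j$ and $s_j/\bar s_j$ is $1+O(R)$. Their product $w_j/\bar w_j$ is also $1+O(R)$, and hence so is each of them. As $x_j^*/\bar x_j+s_j^*/\bar s_j=1$ by \eqref{bar}, we deduce
\begin{equation}\label{onL}
\left|1-x_j^*/x_j-s_j^*/s_j\right|\le CR,\qquad j\in\La .
\end{equation}

Now let $(\hat x,\hat s)$ be the full predictor step. As $\alpha^a\ge\frac12$, \eqref{hat} gives $|\hat x|\le2x$ and $|\hat s|\le2s$. Using $x^*s^*=0$, Lemma \ref{basic}(iii) and \eqref{onS}, we have
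\[
\sum_{i\in\Sm}\left|(\hat x_i-x_i^*)(\hat s_i-s_i^*)\right|\le2m+2\sum_{i\in\Sm}(x_is_i^*+x_i^*s_i)\le CR^2 .
\]
For $j\in\La$, let $a_j=(\hat x_j-x_j^*)/x_j$ and $d_j=(\hat s_j-s_j^*)/s_j$. By \eqref{orth} and the last bound, $|\sum_{j\in\La}w_ja_jd_j|\le CR^2$. By \eqref{hat} and \eqref{onL}, $|a_j+d_j|\le CR$. Therefore
\[
\sum_{j\in\La}w_j(a_j^2+d_j^2)=\sum_{j\in\La}w_j(a_j+d_j)^2-2\sum_{j\in\La}w_ja_jd_j\le CR^2 .
\]
Thus $\hat x_j$ and $\hat s_j$ are within $CR$ of $x_j^*$ and $s_j^*$, respectively. Since $h_j=\hat x_j\hat s_j$ and $x_j^*s_j^*=0$, we conclude that $|h_j|\le CR$. \qed

\section{Proof of Lemma \ref{step}}\label{app-step}

Again let $R=\sqrt{m+F^2}$. We split the direction as
\[
(\Delta x,\Delta s)=(\Delta\bar x,\Delta\bar s)+(\xi,\zeta),
\]
where $(\Delta\bar x,\Delta\bar s)$ is the predictor if $\alpha^a\ge\frac12$ and is zero otherwise. Then $(\xi,\zeta)$ is a direction. In both cases, Lemma \ref{basic}(iii) gives $|\Delta\bar x|\le2x$, $|\Delta\bar s|\le2s$ and $|\Delta\bar x\Delta\bar s|\le\min\{|h|,2w\}$. Let $f=s\xi+x\zeta$. We claim that
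\begin{equation}\label{f}
\sum_{j\in\La}\big(|h_j|+|f_j|\big)\le C(\sigma+R).
\end{equation}
If $\alpha^a\ge\frac12$, then $f=\sigma\mu e-h$, and the claim follows from Lemma \ref{eb}. Otherwise $\sigma>\frac18$ and $f=g$, and it follows from Lemma \ref{basic}(i). Define
\[
G=\alpha^2\sum_{j\in\La}w_j\left[(\xi_j/x_j)^2+(\zeta_j/s_j)^2\right].
\]

\paragraph{The small products.}
Since $\xi^T\zeta=0$, \eqref{f} and $w_j\ge c_0$ on $\La$ give
\begin{equation}\label{gain}
\alpha^2\sum_{i\in\Sm}\xi_i\zeta_i=\frac G2-\frac{\alpha^2}2\sum_{j\in\La}\frac{f_j^2}{w_j}\ge\frac G2-C\alpha^2(\sigma^2+R^2).
\end{equation}
We next replace $\xi_i\zeta_i$ by $\Delta x_i\Delta s_i$. There is no difference unless $\alpha^a\ge\frac12$. In that case, $\alpha s_i\Delta x_i$ and $\alpha x_i\Delta s_i$ are each at least $-w_i$, and their sum is $\alpha g_i\le\nu+w_i$. Hence $\alpha(s_i|\Delta x_i|+x_i|\Delta s_i|)\le\nu+5w_i$, and
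\[
\alpha^2|\Delta x_i\Delta s_i-\xi_i\zeta_i|=\alpha^2|\Delta\bar x_i\Delta s_i+\Delta x_i\Delta\bar s_i-\Delta\bar x_i\Delta\bar s_i|\le C\alpha(\nu+w_i).
\]
By Lemma \ref{basic}(i),
\[
m^+\ge m+\nu-\tfrac54\alpha m+\alpha^2\sum_{i\in\Sm}\Delta x_i\Delta s_i .
\]
The last two displays, \eqref{gain} and $\alpha\sigma^2\le\nu/\mu_\infty$ give \eqref{mplus}.

\paragraph{The large products.}
As $\theta^+=(1-\alpha+\alpha\sigma)\theta$, for $j\in\La$ we have
\[
w_j^+-\theta^+w_j^\circ=(1-\alpha)(w_j-\theta w_j^\circ)+\nu(1-w_j^\circ/\mu_\infty)-\alpha h_j+\alpha^2\Delta x_j\Delta s_j .
\]
The splitting of the direction and the definition of $G$ give
\[
\alpha^2|\Delta x_j\Delta s_j|\le\alpha^2|h_j|+C\alpha\sqrt G+G/2 .
\]
Summing over $\La$ and using \eqref{f}, we obtain $F^+\ge F-D$, where $D=C(\nu+\alpha R+\alpha\sqrt G+G)$. As $F^+\ge0$, this implies $(F^+)^2\ge F^2-2FD$. Finally, $F$ is bounded, $FR\le R^2$ and $2F\sqrt G\le F^2+G$, so \eqref{Fplus} follows. \qed

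\end{document}
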